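\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[citecolor=blue,colorlinks=true]{hyperref}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\dM}{\cM^{\frac12}}
\newcommand{\gin}{g_{\mathrm{in}}}
\newcommand{\Xr}{X_{\bar\rho}}
\newcommand{\mur}{\mu_{\bar\rho}}
\DeclareMathOperator{\Lip}{Lip}
\def\<{\langle}
\def\>{\rangle}

\title[Exponential mixing for a stochastic Fokker-Planck equation]{A short proof of exponential mixing\\ for a stochastic Fokker-Planck equation}
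\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Moor, Rodrigues and Vovelle proved that the kinetic Fokker-Planck equation on the torus, driven by a weak force that is white in time, has a unique invariant measure for each value of the mass, and that this measure is exponentially mixing. We give a short proof. The fixed-point estimate that constructs the solution also shows that its time-one map is close in operator norm to the deterministic one. A computation on plane waves shows that the latter is a strict contraction on data of zero mass. No modified energy, regularity estimate or compactness argument is needed. The constants do not depend on the dimension, and the force need not be differentiable in space.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\noindent This note concerns the equation
\begin{equation}\label{FP}
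\dd f+v\cdot\nabla_xf\,\dd t+\lambda\sum_{j\geq0}F_j(x)\cdot\nabla_vf\circ\dd\beta_j=\big(\Delta_vf+\operatorname{div}_v(vf)\big)\,\dd t,
\end{equation}
where $x\in\T^N=\R^N/\Z^N$, $v\in\R^N$, and $\circ$ is the Stratonovich product. It describes particles in a thermal bath which all feel the same random force, of intensity $\lambda$. De Moor, Rodrigues and Vovelle \cite{DRV} showed that for small $\lambda$ the law of the solution converges exponentially fast to a unique invariant measure. Our purpose is to give a simpler proof of their theorem.

\bigskip

\paragraph{\textbf{The noise}}
We fix a filtered probability space $(\Omega,\cF,(\cF_t),\PP)$ satisfying the usual conditions and a sequence $\beta=(\beta_j)_{j\geq0}$ of independent $(\cF_t)$-Brownian motions. The fields $F_j\colon\T^N\to\R^N$ are measurable, and throughout we assume that
\begin{equation}\label{noise}
\sum_{j\geq0}|F_j(x)|^2\leq1\qquad\text{for a.e. }x.
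\end{equation}
This is weaker than the hypothesis of \cite{DRV}, where $F_j\in\cC^1$ and $\sum_j(\|F_j\|_\infty^2+\|\nabla_xF_j\|_\infty^2)\leq1$.

\bigskip

\paragraph{\textbf{Solutions in the weighted space}}
Let $\cM(v)=(2\pi)^{-N/2}e^{-|v|^2/2}$ and set
$$
D=\nabla_v+\frac v2,\qquad D^*=-\nabla_v+\frac v2,\qquad L=-D^*\cdot D=\Delta_v+\frac N2-\frac{|v|^2}4,\qquad B_j=F_j\cdot D^*.
$$
In terms of $g=\cM^{-\frac12}f$, the Cauchy problem for \eqref{FP} has the It\^o form
\begin{equation}\label{eqg}
\dd g+v\cdot\nabla_xg\,\dd t=Lg\,\dd t+\frac{\lambda^2}2\sum_jB_j^2g\,\dd t+\lambda\sum_jB_jg\,\dd\beta_j,\qquad g(0)=\gin.
\end{equation}
We work in the real Hilbert space $H=L^2(\T^N\times\R^N)$, with scalar product $\<\cdot,\cdot\>$ and norm $\|\cdot\|$. For a random element $h$ of $H$ we write $\|h\|_\Omega=(\E\|h\|^2)^{1/2}$. The notion of solution is that of \cite{DRV}.

\begin{definition}\label{def:sol}
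Let $\gin\in L^2(\Omega,\cF_0;H)$. A solution to \eqref{eqg} is an adapted process $g$ with weakly continuous paths in $H$ such that $\E\sup_{t\leq T}\|g\|^2+\E\int_0^T\|Dg\|^2\dd t<\infty$ for all $T>0$ and, for all $\varphi\in\cC_c^\infty(\T^N\times\R^N)$ and $t\geq0$, almost surely,
$$
\<g(t),\varphi\>=\<\gin,\varphi\>+\int_0^t\Big\<g,\Big(v\cdot\nabla_x+L+\frac{\lambda^2}2\sum_j(F_j\cdot D)^2\Big)\varphi\Big\>\dd s+\lambda\sum_j\int_0^t\<g,F_j\cdot D\varphi\>\,\dd\beta_j.
$$
\end{definition}

Denote by $S_t$ the solution operator of the deterministic equation $\partial_tg+v\cdot\nabla_xg=Lg$, which is constructed in Section~\ref{sec:sources}. Our first statement recovers the well-posedness result \cite[Theorem~1.2]{DRV} and adds the estimate on which the rest of the proof is based.

\begin{theorem}\label{thmex}
Let $|\lambda|<1$ and $\gin\in L^2(\Omega,\cF_0;H)$. Problem \eqref{eqg} has a unique solution $g$. Its paths are continuous in $H$, its mass $\<g(t),\dM\>$ is a.s.\ constant in time, and
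\begin{equation}\label{close}
\|g(t)-S_t\gin\|_\Omega\leq\frac{|\lambda|}{\sqrt{1-\lambda^2}}\,e^t\,\|\gin\|_\Omega,\qquad t\geq0.
\end{equation}
\end{theorem}

\bigskip

\paragraph{\textbf{Large-time behavior}}
For $\bar\rho\in\R$, let $\Xr=\{h\in H;\ \<h,\dM\>=\bar\rho\}$. The following is the main result of \cite{DRV}, Theorem~1.3 there, with explicit constants.

\begin{theorem}\label{thminv}
Let $|\lambda|\leq1/7$ and $\bar\rho\in\R$. Equation \eqref{eqg} has exactly one invariant probability measure $\mur$ on $\Xr$. For every $\gin\in\Xr$ and every $1$-Lipschitz function $\Psi\colon\Xr\to\R$,
\begin{equation}\label{mixing}
\big|\E\Psi(g(t))-\<\Psi,\mur\>\big|\leq22\,e^{-t/4}\,\|\gin\|,\qquad t\geq0.
\end{equation}
\end{theorem}

The proof in \cite{DRV}, the only earlier one that we know, starts from differential inequalities for the expectations of $\|g\|^2$, $\|\nabla_xg\|^2$, $\|Dg\|^2$ and $\<\nabla_xg,Dg\>$, derived on Galerkin approximations. Following \cite{MN,Villani}, these are combined once to obtain hypocoercive decay in a weighted $H^1$ norm, and once more, with time-dependent weights, to obtain hypoelliptic regularization. The invariant measure is then a limit point of time averages. The $L^2$ method of Dolbeault, Mouhot and Schmeiser \cite{DMS} suggests a way around the regularization step, but one would still have to construct the solution and then follow a modified norm along the stochastic flow.

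Here the noise enters only one estimate, the plain energy inequality. We treat the two terms of \eqref{eqg} that contain $\lambda$ as sources, which the dissipation $\|Dg\|^2$ controls. The resulting Picard iteration gives the solution and \eqref{close} together. Now $S_1$ is a strict contraction on $X_0$, and by \eqref{close} this property persists for small $\lambda$. The time-one map therefore contracts the Wasserstein distance, and Banach's fixed-point theorem gives Theorem~\ref{thminv}.

\bigskip

\paragraph{\textbf{Further comments}}
The individual tools are known, and our contribution is to observe that they suffice. Freezing the noise terms is a standard way to solve linear stochastic equations. The persistence of mean-square stability under a small multiplicative noise goes back at least to Haussmann \cite{Haussmann}. Deducing ergodicity from a mean-square contraction is also classical; see \cite[Chapter~6]{DPZ}, and \cite{KRU} for a version in Wasserstein distance. The exact $L^2$ norm of the deterministic semigroup was computed in dimension one by Gadat and Miclo \cite{GM}. The factorization \eqref{factor} that we use to bound it is a known formula, which appears in kernel form in \cite[Section~2]{Wang}; see \cite{Bernier} for related splittings. We prove it in a few lines. Apart from textbook facts, the only result we quote is the well-posedness of coercive linear equations with additive noise on a bounded time interval.

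We do not recover the $H^1$ estimates of \cite[Theorem~3.1]{DRV}, which are not needed for Theorem~\ref{thminv}. The value $1/7$ is not optimized.

\bigskip

\paragraph{\textbf{Plan of the paper}}
Section~\ref{sec:ex} proves Theorem~\ref{thmex}, Section~\ref{sec:decay} the contraction at time one, and Section~\ref{sec:inv} Theorem~\ref{thminv}. Appendix~\ref{app} states the quoted result and contains the routine verification of the Markov property.

\section{Existence and uniqueness of solutions}\label{sec:ex}

\subsection{Preliminaries}

Let $V=\{u\in H;\ Du\in H^N\}$, with $\|u\|_V^2=\|u\|^2+\|Du\|^2$. By truncation in $v$ and mollification, $\cC_c^\infty$ is dense in $V$. The relation $D_iD_l^*-D_l^*D_i=\delta_{il}$ gives, for any bounded vector field $F(x)$,
$$
\|F\cdot D^*u\|^2=\|F\cdot Du\|^2+\big\||F|\,u\big\|^2.
$$
Hence $D^*$ and multiplication by $v=D+D^*$ are bounded from $V$ to $H^N$. By \eqref{noise} and the pointwise Cauchy-Schwarz inequality, we also have
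\begin{equation}\label{Bj}
\Big\|\sum_jF_j\,B_ju\Big\|^2\leq\sum_j\|B_ju\|^2\leq\|u\|_V^2.
\end{equation}
Finally, $D\dM=0$, and the Gaussian Poincar\'e inequality reads
\begin{equation}\label{poincare}
\|u\|\leq\|Du\|\qquad\text{if $u\in V\cap X_0$ does not depend on $x$.}
\end{equation}

\subsection{The equation with prescribed sources}\label{sec:sources}

Fix $T>0$ and consider, on $[0,T]$,
\begin{equation}\label{lin}
\dd r+v\cdot\nabla_xr\,\dd t=Lr\,\dd t+D^*\cdot a\,\dd t+\sum_jb_j\,\dd\beta_j,\qquad r(0)=h.
\end{equation}
Here $h\in L^2(\Omega,\cF_0;H)$, and $a$ and $b=(b_j)$ are progressively measurable processes, square integrable on $\Omega\times(0,T)$, with values in $H^N$ and $\ell^2(H)$ respectively. We write $\|b\|^2=\sum_j\|b_j\|^2$. Solutions are understood as in Definition~\ref{def:sol}. For a $V$-valued process $u$, set
$$
[u]_t^2=\frac32\int_0^te^{-2s}\,\E\|u(s)\|_V^2\,\dd s.
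$$

\begin{proposition}\label{p:lin}
Problem \eqref{lin} has a unique solution $r$. Its paths are continuous in $H$ and, for $t\leq T$,
\begin{equation}\label{energy}
e^{-2t}\|r(t)\|_\Omega^2+[r]_t^2\leq\|h\|_\Omega^2+\int_0^te^{-2s}\,\E\big(2\|a\|^2+\|b\|^2\big)\,\dd s.
\end{equation}
If $\<b_j,\dM\>=0$ for all $j$, then $\<r(t),\dM\>$ is a.s.\ constant in time.
\end{proposition}

\begin{proof}
The equation decouples into Fourier modes. For $k\in\Z^N/\{\pm1\}$, let $H_k\subset H$ be the space of functions $p(v)\cos(2\pi k\cdot x)+q(v)\sin(2\pi k\cdot x)$, and let $V_k=V\cap H_k$. The orthogonal projection $\pi_k$ onto $H_k$ preserves $\cC_c^\infty$ and commutes with $D$, $D^*$ and $v\cdot\nabla_x$. The transport operator is bounded from $V_k$ to $H_k$ and skew-symmetric. So $A=L-v\cdot\nabla_x$ is bounded from $V_k$ to $V_k'$, and $\<Au,u\>=-\|Du\|^2$.

Theorem~\ref{classical} therefore gives a unique solution $r_k$ in $H_k$ for the data $(h_k,a_k,b_k)=(\pi_kh,\pi_ka,\pi_kb)$, and
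\begin{equation}\label{itok}
\|r_k(t)\|^2+2\int_0^t\|Dr_k\|^2\dd s=\|h_k\|^2+\int_0^t\big(2\<a_k,Dr_k\>+\|b_k\|^2\big)\dd s+2\sum_j\int_0^t\<\pi_kb_j,r_k\>\,\dd\beta_j.
\end{equation}
Since $\cC_c^\infty\cap H_k$ is dense in $V_k$, any solution $r$ to \eqref{lin} satisfies $\pi_kr=r_k$ for all $k$. This proves uniqueness.

By the Burkholder-Davis-Gundy inequality, the supremum of the last term of \eqref{itok} has expectation at most $C\,\E\big[\sup_t\|r_k\|\,(\int_0^T\|b_k\|^2\dd s)^{1/2}\big]<\infty$. That term is thus a martingale, and Young's inequality gives
$$
\E\sup_{t\leq T}\|r_k\|^2+\E\int_0^T\|Dr_k\|^2\dd s\leq C\,\E\Big(\|h_k\|^2+\int_0^T\big(\|a_k\|^2+\|b_k\|^2\big)\dd s\Big),
$$
with $C$ independent of $k$. The right-hand sides are summable in $k$. By orthogonality, $r=\sum_kr_k$ converges in $L^2(\Omega;\cC([0,T];H))$ and in $L^2(\Omega\times(0,T);V)$, and hence solves \eqref{lin}.

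Taking expectations in \eqref{itok} and summing over $k$, we find, for a.e.\ $t$,
\begin{equation}\label{identity}
\frac{\dd}{\dd t}\E\|r\|^2+2\,\E\|Dr\|^2=\E\big(2\<a,Dr\>+\|b\|^2\big),
\end{equation}
the function $\E\|r\|^2$ being absolutely continuous. Multiply by $e^{-2t}$, use $2\<a,Dr\>\leq2\|a\|^2+\frac12\|r\|_V^2$, and integrate: this is \eqref{energy}. For the last assertion, test the equation of $r_0$ against $\dM\in V_0$ and use $D\dM=0$.
\end{proof}

When $a=0$, $b=0$ and $\Omega$ is a single point, Proposition~\ref{p:lin} defines $S_th=r(t)$. The linear operator $S_t$ preserves each $H_k$ and the mass, and $\|S_th\|\leq\|h\|$ by \eqref{identity}. By uniqueness, $S_th$ is also the solution without sources when $h$ is random.

\subsection{Proof of Theorem \ref{thmex}}

Let $Y$ be the Hilbert space of progressively measurable elements of $L^2(\Omega\times(0,T);V)$, with norm $[\,\cdot\,]_T$. For $u\in Y$, let $\Phi(h,u)$ be the solution to \eqref{lin} with
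$$
a=\frac{\lambda^2}2\sum_jF_j\,B_ju,\qquad b_j=\lambda B_ju.
$$
The map $\Phi$ is linear in the pair $(h,u)$, and $\Phi(h,0)(t)=S_th$. Since $F_j$ does not depend on $v$, we have $D^*\cdot a=\frac{\lambda^2}2\sum_jB_j^2u$. An adapted process with weakly continuous paths is progressively measurable, so the solutions to \eqref{eqg} on $[0,T]$ are exactly the fixed points of $\Phi(\gin,\cdot)$ in $Y$.

By \eqref{Bj}, $2\|a\|^2+\|b\|^2\leq(\frac12\lambda^4+\lambda^2)\|u\|_V^2\leq\frac32\lambda^2\|u\|_V^2$. Thus \eqref{energy} becomes
\begin{equation}\label{key}
e^{-2t}\|\Phi(h,u)(t)\|_\Omega^2+[\Phi(h,u)]_t^2\leq\|h\|_\Omega^2+\lambda^2[u]_t^2.
\end{equation}
We use this inequality three times.

\emph{Existence and uniqueness.} With $h=0$, it shows that $\Phi(\gin,\cdot)$ is a contraction of $Y$ with ratio $|\lambda|$. Let $g$ be its fixed point. As $T$ is arbitrary, this gives a unique global solution, and its paths are continuous. Its mass is constant because $\<B_jg,\dM\>=\<g,F_j\cdot D\dM\>=0$.

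\emph{Size of the solution.} With $(h,u)=(\gin,g)$, it gives $(1-\lambda^2)[g]_t^2\leq\|\gin\|_\Omega^2$.

\emph{Comparison.} With $(h,u)=(0,g)$, since $\Phi(0,g)(t)=g(t)-S_t\gin$, it gives
$$
e^{-2t}\|g(t)-S_t\gin\|_\Omega^2\leq\lambda^2[g]_t^2\leq\frac{\lambda^2}{1-\lambda^2}\|\gin\|_\Omega^2,
$$
which is \eqref{close}. \qed

\section{Decay}\label{sec:decay}

\noindent For $h\in H$, let $g^h$ be the solution to \eqref{eqg} with datum $h$. It depends linearly on $h$.

\begin{theorem}\label{thmdecay}
Let $|\lambda|\leq1/7$. Then
\begin{enumerate}
\item[\textit{i.}] $\|g^h(t)\|_\Omega\leq\frac75\|h\|$ for all $h\in H$ and $0\leq t\leq1$;
\item[\textit{ii.}] $\|g^h(1)\|_\Omega\leq e^{-1/4}\|h\|$ for all $h\in X_0$.
\end{enumerate}
\end{theorem}

\subsection{The deterministic equation}

\begin{proposition}\label{p:det}
For all $h\in X_0$, $\|S_1h\|\leq e^{-1}\|h\|$.
\end{proposition}

\begin{proof}
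Extend $S_t$ linearly to complex-valued functions. For $\xi\in2\pi\Z^N$ and $\eta\in\R^N$, let $\psi_{\xi,\eta}=e^{i\xi\cdot x+i\eta\cdot v}\dM$. Since $L\psi_{\xi,\eta}=-(|\eta|^2+i\eta\cdot v)\psi_{\xi,\eta}$, substitution in the equation and uniqueness give
$$
S_t\psi_{\xi,\eta}=\exp\Big(-\int_0^t|\eta_s|^2\dd s\Big)\,\psi_{\xi,\eta_t},\qquad\eta_s=e^{-s}(\eta+\xi)-\xi.
$$
Put $\tau=\frac{1-e^{-t}}{1+e^{-t}}$. Then $\eta_t=e^{-t}(\eta-\tau\xi)-\tau\xi$ and, completing the square,
\begin{align*}
\int_0^t|\eta_s|^2\dd s&=\frac{1-e^{-2t}}2|\eta+\xi|^2-2(1-e^{-t})(\eta+\xi)\cdot\xi+t|\xi|^2\\
&=\frac{1-e^{-2t}}2|\eta-\tau\xi|^2+(t-2\tau)|\xi|^2.
\end{align*}
Comparing $S_t\psi_{\xi,\eta}$ with $S_t\psi_{0,\eta-\tau\xi}$, we see that
\begin{equation}\label{factor}
S_t\big(e^{i\xi\cdot x}p\big)=e^{-(t-2\tau)|\xi|^2}\,e^{i\xi\cdot(x-\tau v)}\,S_t\big(e^{-i\tau\xi\cdot v}p\big)
\end{equation}
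for $p=e^{i\eta\cdot v}\dM$. These functions span a dense subspace of $L^2(\R^N)$, by injectivity of the Fourier transform, so \eqref{factor} holds for all $p\in L^2(\R^N)$.

The last factor in \eqref{factor} depends only on $v$ and has norm at most $\|p\|$. Hence $S_t$ preserves the Fourier mode $\xi$ and has norm at most $e^{-(t-2\tau)|\xi|^2}$ on it. For $t=1$ and $\xi\neq0$,
$$
(t-2\tau)|\xi|^2\geq4\pi^2\,\frac{3-e}{e+1}>1.
$$
There remains the mode $\xi=0$ of $h$. It belongs to $X_0$, and its evolution stays in $X_0$ and is independent of $x$. By \eqref{identity} and \eqref{poincare}, its norm decays at least like $e^{-t}$. We conclude by Parseval's identity.
\end{proof}

\subsection{Proof of Theorem \ref{thmdecay}}

For $|\lambda|\leq1/7$ and $t\leq1$, the constant in \eqref{close} is at most $e/\sqrt{48}<2/5$. Therefore
$$
\|g^h(t)\|_\Omega\leq\|S_th\|+\tfrac25\|h\|.
$$
The first assertion follows from $\|S_th\|\leq\|h\|$. The second follows from Proposition~\ref{p:det}, because $e^{-1}+\frac25<0.77<e^{-1/4}$. \qed

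\section{Invariant measure}\label{sec:inv}

\noindent We now prove Theorem~\ref{thminv}. Let $|\lambda|\leq1/7$ and $\bar\rho\in\R$. For a Lipschitz function $\Psi$ on $\Xr$, set $P_t\Psi(h)=\E\Psi(g^h(t))$. By Lemma~\ref{markov}, $(P_t)$ is a Markov semigroup on $\Xr$. We write $P_t^*$ for its action on probability measures, so that $\nu$ is invariant when $P_t^*\nu=\nu$ for all $t$.

If $h,h'\in\Xr$, then $g^h-g^{h'}=g^{h-h'}$ and $h-h'\in X_0$. Theorem~\ref{thmdecay} and the semigroup property therefore give
\begin{equation}\label{lip}
\Lip(P_1\Psi)\leq e^{-1/4}\Lip(\Psi),\qquad\Lip(P_t\Psi)\leq\tfrac75e^{-\lfloor t\rfloor/4}\Lip(\Psi)\leq2e^{-t/4}\Lip(\Psi).
\end{equation}

\subsection{Proof of existence}

The set $\mathcal P_1$ of Borel probability measures on $\Xr$ with finite first moment is complete for the Wasserstein distance
$$
W_1(\nu,\nu')=\sup\big\{\<\Psi,\nu-\nu'\>;\ \Lip(\Psi)\leq1\big\},
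$$
see \cite[Remark~6.5 and Theorem~6.18]{VillaniOT}. By \eqref{lip}, each $P_t^*$ maps $\mathcal P_1$ into itself, and $P_1^*$ is a contraction with ratio $e^{-1/4}$. Let $\mur$ be its unique fixed point. Since $P_t^*$ commutes with $P_1^*$, the measure $P_t^*\mur$ is also a fixed point. Thus $P_t^*\mur=\mur$ for all $t$.

\subsection{Proof of the mixing property and of uniqueness}

Let $h\in\Xr$. By the triangle inequality and Theorem~\ref{thmdecay},
$$
W_1(\delta_h,\mur)\leq W_1(\delta_h,P_1^*\delta_h)+W_1(P_1^*\delta_h,P_1^*\mur)\leq\tfrac{12}5\|h\|+e^{-1/4}\,W_1(\delta_h,\mur).
$$
As $1-e^{-1/4}>0.22$, we get $W_1(\delta_h,\mur)\leq11\|h\|$. If $\Lip(\Psi)\leq1$, invariance and \eqref{lip} then give
$$
\big|P_t\Psi(h)-\<\Psi,\mur\>\big|=\big|\<P_t\Psi,\delta_h-\mur\>\big|\leq22\,e^{-t/4}\|h\|.
$$
This is \eqref{mixing}.

Finally, let $\nu$ be any invariant probability measure on $\Xr$, with no assumption on its moments. For bounded Lipschitz $\Psi$, \eqref{mixing} and dominated convergence show that $\<\Psi,\nu\>=\<P_t\Psi,\nu\>$ tends to $\<\Psi,\mur\>$ as $t\to\infty$. Hence $\nu=\mur$. \qed

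\appendix

\section{Background material}\label{app}

\subsection{Coercive equations with additive noise}

The next statement is the simplest case of the variational theory of Pardoux \cite{Pardoux} and Krylov and Rozovskii \cite{KR}; see \cite[Theorems~4.2.4 and~4.2.5]{LR}.

\begin{theorem}\label{classical}
Let $\cV\subset\cH\subset\cV'$ be a Gelfand triple of separable real Hilbert spaces. Let $A\colon\cV\to\cV'$ be a bounded linear operator with $\<Au,u\>\leq\|u\|_\cH^2-\|u\|_\cV^2$. Let $h\in L^2(\Omega,\cF_0;\cH)$, and let $w$ and $b$ be progressively measurable and square integrable on $\Omega\times(0,T)$, with values in $\cV'$ and $\ell^2(\cH)$ respectively. Up to modification, there is a unique progressively measurable process $r\in L^2(\Omega\times(0,T);\cV)$ such that, for each $t\leq T$, almost surely in $\cV'$,
$$
r(t)=h+\int_0^t(Ar+w)\,\dd s+\sum_j\int_0^tb_j\,\dd\beta_j.
$$
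It has a modification in $L^2(\Omega;\cC([0,T];\cH))$, for which, almost surely and for all $t\leq T$,
$$
\|r(t)\|_\cH^2=\|h\|_\cH^2+\int_0^t\Big(2\<Ar+w,r\>+\sum_j\|b_j\|_\cH^2\Big)\dd s+2\sum_j\int_0^t\<b_j,r\>\,\dd\beta_j.
$$
\end{theorem}

\subsection{The Markov property}

\begin{lemma}\label{markov}
Let $|\lambda|<1$ and let $\Psi$ be Lipschitz on $\Xr$. Then $P_t\Psi$ is Lipschitz, and every solution $g$ to \eqref{eqg} with values in $\Xr$ satisfies $\E[\Psi(g(s+t))\,|\,\cF_s]=P_t\Psi(g(s))$. In particular, $P_{s+t}=P_sP_t$.
\end{lemma}

\begin{proof}
By \eqref{close}, the linear map $\gin\mapsto g(t)$ is bounded for the norm $\|\cdot\|_\Omega$. Hence $P_t\Psi$ is Lipschitz. For deterministic $h$, we may solve \eqref{eqg} on the canonical space of $\beta$. By uniqueness, $g^h(t)=G_t^h(\beta)$ for a measurable map $G_t^h$ that does not depend on the stochastic basis.

Consider \eqref{eqg} with the filtration $(\cF_{s+t})_{t\geq0}$ and the Brownian motions $\tilde\beta=\beta(s+\cdot)-\beta(s)$, which are independent of $\cF_s$. Let $\tilde g^h$ be its solution with datum $h\in L^2(\Omega,\cF_s;\Xr)$. If $h=\sum_n\mathbf 1_{E_n}h_n$ for a finite partition $(E_n)$ in $\cF_s$ and points $h_n\in\Xr$, uniqueness gives $\tilde g^h(t)=\sum_n\mathbf 1_{E_n}G_t^{h_n}(\tilde\beta)$. Therefore
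$$
\E[\Psi(\tilde g^h(t))\,|\,\cF_s]=P_t\Psi(h).
$$
Both sides depend continuously on $h$, from $L^2(\Omega,\cF_s;\Xr)$ to $L^1(\Omega)$, so the identity holds for all $h$. Take $h=g(s)$, for which $\tilde g^h(t)=g(s+t)$ by uniqueness.
\end{proof}

\end{document}
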